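# The dimension of the soil in the Brownian earthworm model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflected Brownian motions started from all points of a domain and driven by one white noise transport Lebesgue measure to a random limit measure. We prove that this measure is exact dimensional, with dimension given by the Kaplan–Yorke formula, if the Gaussian curvature of the boundary vanishes nowhere and the top Lyapunov exponent is not zero. Outside a ball in a 3-dimensional flat torus, the dimension converges to an explicit constant, $1.4783\ldots$, as the radius goes to 0.

## 1. Introduction

A solid ball moves along a Brownian path through a torus filled with soil and pushes away the grains that it meets. Burdzy, Chen and Pal [BCP] called this model the Brownian earthworm. They asked how the soil is distributed after a long time, and whether the worm compacts it or leaves it spread out. They proved that, in dimension 3 and for a small ball, two given grains do not converge to each other. We will show that the limit distribution of the soil is a random fractal measure, and we will compute its dimension.

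Let $d\ge3$. Let $D$ be a bounded connected open subset of $\mathbb R^d$, or of a flat $d$-dimensional torus, with nonempty $C^\infty$ boundary. We assume throughout that *the Gaussian curvature of $\partial D$ vanishes nowhere*. Let $\mathbf n$ be the inward unit normal and $B$ a standard Brownian motion. For $x\in\overline D$ consider
$$X_t=x+B_t+\int_0^t\mathbf n(X_u)\,dL_u,\tag{1.1}$$
where $X_t\in\overline D$ and the local time $L$ is continuous, nondecreasing, and grows only when $X\in\partial D$. By [LS], this equation can be solved pathwise for all $x$ at once. Let $\varphi_{u,t}:\overline D\to\overline D$ be the resulting flow, and let $m$ be the uniform probability measure on $D$. The image measures $\varphi_{0,t}m$ converge in distribution to a random measure $\mu$, the *statistical equilibrium* (see Section 2.2).

In the earthworm model, $D=\mathbb T\setminus\overline{\mathcal B(0,r)}$, where $\mathbb T=(\mathbb R/2\mathbb Z)^d$ and $\mathcal B(x,r)$ is the open ball. Then $\varphi_{0,t}m$ is the distribution of the soil as seen from the center of the worm.

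We write $\dim\mu=a$ if, almost surely,
$$\lim_{\varrho\to0}\frac{\log\mu(\mathcal B(x,\varrho))}{\log\varrho}=a\qquad\text{for }\mu\text{-a.e. }x.$$
In this case the Hausdorff and packing dimensions of $\mu$ both equal $a$.

**Theorem 1.1.** *In the earthworm model, $\dim\mu$ exists and is nonrandom for all small $r$. As $r\to0$, it converges to the number $\Delta_d\in(1,d-1)$ defined in Lemma 3.2. We have*
$$\Delta_3=1+\frac{\sqrt2+\log2-1-\log(1+\sqrt2)}{\sqrt2+\log2-2+(\sqrt2-1)\log(1+\sqrt2)}=1.4783\ldots$$
*As $d\to\infty$, $\Delta_d/d$ converges to the positive root $0.7968\ldots$ of $1-t=e^{-2t}$.*

Thus even a very small worm compacts three-dimensional soil onto a set of dimension less than $3/2$. This is a statement about fine scales. It does not conflict with the prediction in [BCP, Conjecture 1.6] that $\mu$ is close to uniform in the weak topology when $r$ is small.

Theorem 1.1 comes from a formula that covers strictly curved convex worms of every shape, and bounded Euclidean domains as well. Let $X_0$ have law $m$, and let $A_t$ be the derivative of $\varphi_{0,t}$ at $X_0$. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d=-\infty$ are the exponential growth rates of the singular values of $A_t$. If $\lambda_1>0$, let $k$ be the largest index with $\lambda_1+\dots+\lambda_k\ge0$, and put
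$$\dim_L=k+\frac{\lambda_1+\dots+\lambda_k}{|\lambda_{k+1}|}.\tag{1.2}$$
If $\lambda_1<0$, put $k=0$ and $\dim_L=0$. The following is the main result.

**Theorem 1.2.** *If $\lambda_1\ne0$, then $\dim\mu=\dim_L$.*

The proof also gives a criterion for the problem considered in [BCJ] and [BCP]. Let $X$ and $Y$ solve (1.1) with the same $B$, starting from $x$ and $y$.

**Theorem 1.3.** (i) *If $\lambda_1>0$, there is $\varepsilon_0>0$ such that $\limsup_{t\to\infty}|X_t-Y_t|\ge\varepsilon_0$ a.s., for all $x\ne y$.*

(ii) *If $\lambda_1<0$, then for a.e. $x$ the probability that $|X_t-Y_t|\to0$ tends to 1 as $y\to x$.*

**Theorem 1.4.** *Let $D$ be the unit ball in $\mathbb R^d$ with $N$ disjoint closed balls of radius $r$ and centers $x_j$ removed from its interior.*

(i) *Consider a sequence of such domains with $|x_j|\le1/2$, $Nr^{d-2}\to\infty$ and $\min_{i\ne j}|x_i-x_j|/r\to\infty$. Then eventually $\lambda_1>0$, and $\dim\mu\to\Delta_d$.*

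(ii) *If $Nr^{d-2}<1$, then $\lambda_1<0$.*

The hypotheses of (i) hold for centers on a grid of mesh comparable to $N^{-1/d}$ and $r=N^{-1/(d-1)}$. Conjecture 1.4 of [BCP] says that $X$ and $Y$ do not converge in a 3-dimensional ball with many small, well separated holes. Theorems 1.3 and 1.4 prove this when $Nr$ is large and the centers lie in $\mathcal B(0,1/2)$. They also show that the conjecture is false without a lower bound on $Nr$.

Our method leaves two cases open.

**Problem 1.5.** Is $\dim\mu=0$ when $\lambda_1=0$? Does Theorem 1.2 remain true if the Gaussian curvature vanishes on a hypersurface of $\partial D$?

Formula (1.2) was proposed for strange attractors by Kaplan and Yorke; see [FKYY]. Statistical equilibria of stochastic flows were studied by Le Jan [LJ1, LJ2]. The closest predecessor of Theorem 1.2 is the theorem of Ledrappier and Young [LY], who proved (1.2) for compositions of independent random smooth diffeomorphisms under nondegeneracy hypotheses. It does not apply here. The maps $\varphi_{0,t}$ are only known to be Lipschitz, they are not injective, and their derivative is singular once the trajectory has touched the boundary.

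For reflected flows, noncoalescence in convex planar domains goes back to [CLJ], and the top exponent in the plane was found in [BCJ]. Differentiability of the flow was proved in [B, BL]. The small radius asymptotics of the top exponent of the 3-dimensional earthworm were computed in [BCP].

The proof of Theorem 1.2 runs as follows. The upper bound is a covering argument of the kind used in [DO, Le]. For the lower bound we follow the Riesz potential $\int|X_t-y|^{-s}(\varphi_{0,t}m)(dy)$ along the flow, and show that its logarithm drifts down when it is large and $s<\dim_L$. The use of potentials and of the singular value function is borrowed from the theory of self-affine sets [F, JPS]. Two estimates are needed.

- The boundary must not bring distinct points together too often. We construct a function of two points that controls the negative moments of $|X_t-Y_t|$ of every order $s<d-1$. Functions singular on the diagonal were used for smooth flows in [BS].
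- The direction of $Y_t-X_t$ must be sufficiently random, although the noise cancels in this difference. Averaging over the point where $X$ hits the boundary produces an X-ray transform on the sphere, and this transform improves integrability.

Section 2 contains background material and the negative moment estimate. In Section 3 we calculate the Lyapunov spectrum for small spherical holes. The theorems are proved in Section 4. Some integrals are evaluated in the Appendix.

## 2. Preliminaries

### 2.1. General

The letters $c,C$ denote positive constants that may change from line to line. On a torus, $|x-y|$ is the geodesic distance, and $y-x$ is the shortest vector joining two nearby points. Results quoted for Euclidean domains carry over to the torus by lifting and localization. Let $\omega$ be the uniform probability measure on the unit sphere $\mathbb S\subset\mathbb R^d$, and let $D^\delta=\{x\in D:\operatorname{dist}(x,\partial D)\ge\delta\}$. We write $\mathbb P^x$ and $\mathbb P^{x,y}$ when the starting points are fixed, and $\mathbb P$ when $X$ is stationary.

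The process $X$ is reversible with respect to $m$. Its transition density at time 1 is bounded above and below by positive constants [BH]. The Poisson kernel of $D$ at $x$ is at most $C\operatorname{dist}(x,\partial D)^{1-d}$, and by our curvature assumption $\mathbf n:\partial D\to\mathbb S$ is a local diffeomorphism. So if $x'$ is the first point of $\partial D$ visited by $X$, then
$$\mathbb P^x(\mathbf n(x')\in dv)\le C\operatorname{dist}(x,\partial D)^{1-d}\,\omega(dv).\tag{2.1}$$

We need two pathwise facts from [B, Section 3]. First, on a time interval where $B$ oscillates by at most $c$, no solution gains more than $C$ units of local time. Second,
$$|X_t-Y_t|\le e^{C(L^X_t+L^Y_t)}|X_0-Y_0|.$$
Hence there are i.i.d. integrable variables $N_j\ge1$, with $N_j$ determined by the increments of $B$ on $[j,j+1]$, such that no solution gains more than $N_j$ units of local time in $[j,j+1]$. For integers $u<t$ put
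$$K_{u,t}=c_*\sum_{u\le j<t}N_j,\qquad K_t=K_{0,t}.$$
If $c_*$ is large, then $e^{K_{u,t}}$ is a Lipschitz constant for the flow over every subinterval of $[u,t]$. We may enlarge $c_*$ finitely many times. The variables $K_t/t$ are uniformly integrable.

### 2.2. The statistical equilibrium

We recall the standard construction; see [LJ2]. Take $B$ two-sided, and let $(X_t)_{t\in\mathbb R}$ be the stationary solution. Thus $X_t=\varphi_{u,t}(X_u)$, where $X_u$ has law $m$ and is independent of the increments of $B$ after time $u$. By the lower bound on the transition density, $X$ and the increments of $B$ form a mixing process.

The conditional law of $X_t$ given the increments after time $u$ is $\varphi_{u,t}m$. By martingale convergence, $\varphi_{u,t}m$ converges weakly, a.s., along any sequence $u\to-\infty$. The limit $\mu_t$ is the conditional law of $X_t$ given $B$, and $\mu_t=\varphi_{u,t}\mu_u$. Put $\mu=\mu_0$.

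Since $\varphi_{0,t}m$ and $\varphi_{-t,0}m$ have the same distribution, we obtain the convergence claimed in Section 1. Note also that a property holds a.s. at $\mu$-a.e. point if and only if it holds a.s. at $X_0$.

### 2.3. Excursions

For $x\in\partial D$, let $H^x$ be the excursion law from $x$. It is the limit of $\delta^{-1}$ times the law of Brownian motion started at $x+\delta\mathbf n(x)$ and killed on $\partial D$. Let $e_u$ be the excursion of $X$ that starts at time $u$, and let $e(\zeta-)$ be the endpoint of an excursion $e$. If $f(u,e)\ge0$ is predictable in $u$ and $f_0\ge0$ is Borel, then
$$\mathbb E\sum_{0\le u\le t}f(u,e_u)=\mathbb E\int_0^tH^{X_u}(f(u,\cdot))\,dL_u,\qquad \mathbb E\int_0^tf_0(X_u)\,dL_u=\frac t{2|D|}\int_{\partial D}f_0(x)\,dx.\tag{2.2}$$
See [M] for the first formula and [BCP, Section 2.3] for the normalization.

### 2.4. The derivative of the flow

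**Lemma 2.1.** *For a.e. $x\in D$, the following holds $\mathbb P^x$-a.s. For every $t$ with $X_t\in D$, the map $\varphi_{0,t}$ has a derivative $A_t$ at $x$, and $A_t$ is constant during each excursion. If $X$ visits $\partial D$ before time $t$, and $x',x''$ are the first and last points visited, then $A_t$ has kernel $\mathbb R\mathbf n(x')$ and range $\mathbf n(x'')^\perp$.*

*Proof.* The theorems of Rademacher and Fubini give differentiability for all rational $t$. On a compact subinterval of an excursion interval, all nearby trajectories move in parallel. This proves the first assertion.

Let $\sigma_b=\inf\{t:L_t\ge b\}$. By [B, Theorem 3.1] and [BL, Theorem 3.2], for each $b>0$ the map $\varphi_{0,\sigma_b}$ is a.s. differentiable at $x$. Its derivative has rank $d-1$ and is a limit of products whose rightmost factor is the orthogonal projection onto $\mathbf n(x')^\perp$. So its kernel is $\mathbb R\mathbf n(x')$. (These theorems assume that $\{y\in\partial D:\mathbf n(y)\perp\mathbf n(z)\}$ has zero area for each $z\in\partial D$, which follows from our curvature assumption.) The flow is Lipschitz, so kernels can only grow in time. Taking rational $b_1<L_t<b_2$, we obtain $\ker A_t=\mathbb R\mathbf n(x')$.

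Let $a$ be the last time before $t$ when $X\in\partial D$, and let $Y$ start from $x+\varepsilon v$. For small $\varepsilon$, $Y$ can touch $\partial D$ during $[a,t]$ only near $x''$, where the normal makes an acute angle with $\mathbf n(x'')$. Therefore
$$(Y_t-X_t)\cdot\mathbf n(x'')\ge(Y_a-X_a)\cdot\mathbf n(x'')\ge-C|Y_a-X_a|^2=O(\varepsilon^2).$$
So $A_tv\cdot\mathbf n(x'')\ge0$ for all $v$, and by linearity this product is zero. ∎

Under $\mathbb P$, let $A_{u,t}$ be the derivative of $\varphi_{u,t}$ at $X_u$. The chain rule holds a.s., and $\|A_{u,t}\|\le e^{K_{u,t}}$. Let $\alpha_1\ge\dots\ge\alpha_d$ denote singular values. By Kingman's theorem, $t^{-1}\log\alpha_i(A_t)\to\lambda_i\in[-\infty,\infty)$ a.s., along the integers. Moreover, $t^{-1}\mathbb E\log\|\wedge^kA_t\|\to\lambda_1+\dots+\lambda_k$.

For noninteger $s\in(0,d)$ and $j=\lfloor s\rfloor$, put $\Phi^s(A)=\alpha_1\cdots\alpha_j\,\alpha_{j+1}^{s-j}$. Lemma 2.2 of [F], written in polar coordinates and extended to singular matrices by approximation, says that
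$$\int_{\mathbb S}|Av|^{-s}\,\omega(dv)\le C/\Phi^s(A).\tag{2.3}$$
We have $t^{-1}\log\Phi^s(A_t)\to\Sigma(s):=\lambda_1+\dots+\lambda_j+(s-j)\lambda_{j+1}$. By concavity, $\Sigma(s)>0$ for $0<s<\dim_L$.

### 2.5. Negative moments of the distance

**Lemma 2.2.** *Let $0<s<d-1$. There is a continuous function $F=F_s$, defined for distinct $x,y\in\overline D$, such that*
$$c|x-y|^{-s}\le F(x,y)\le C|x-y|^{-s}\operatorname{dist}(x,\partial D)^{-s}.\tag{2.4}$$
*For $x\ne y$, the processes $X$ and $Y$ a.s. never meet. If $c_*$ is large enough, then for integer $t$,*
$$\mathbb E^{x,y}\big[e^{-K_t}F(X_t,Y_t)\big]\le F(x,y).\tag{2.5}$$

*Proof. Step 1.* We construct a superharmonic function on a cone slightly larger than a half-space.

Put $c_s=s(s+2-d)$. Since $s<d-1$, we have $c_s<d-1$. Choose $c_1>0$ and $c_2\in(0,1)$ with $c_2(2d-c_s)\le d-1-c_s$ and $c_sc_1\le c_2$. For $(a,\eta)\in\mathbb R^{d-1}\times\mathbb R$, let $R=(|a|^2+\eta^2)^{1/2}$, $\tau=\eta/R$ and
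$$G(a,\eta)=R^{-s}(c_1+\tau-c_2\tau^2).$$
Then
$$R^{s+2}\Delta G=c_sc_1-2c_2-(d-1-c_s)\tau+c_2(2d-c_s)\tau^2,$$
which is at most $-c_2$ for $\tau\in[0,1]$. Hence there is $\tau_*>0$ such that
$$G\ge cR^{-s}\quad\text{and}\quad\Delta G\le-cR^{-s-2}\qquad\text{when }\eta\ge-\tau_*R.\tag{2.6}$$
Since $G$ depends on $a$ only through $|a|^2$, we may also evaluate it at vectors $a\in\mathbb R^d$.

*Step 2.* We transplant $G$ to a neighborhood of the boundary.

Let $h$ be the signed distance to $\partial D$, positive in $D$. Extend the normal by $\mathbf n=\nabla h$. Let $\pi$ be the projection onto $\mathbf n^\perp$ and let $S=\nabla\mathbf n$, so that $S\mathbf n=0$. For some $\delta_0>0$, these objects are smooth on $\{|h|\le3\delta_0\}$, and $S$ is invertible on $\mathbf n^\perp$ there. Let $S^+=S^+\pi$ be this inverse, extended by zero on $\mathbf n$.

Write $Z=y-x$, $z=|Z|$, $v=Z/z$ and $M=(x+y)/2$. Fix a small $z_0<\delta_0/2$. For $z\le2z_0$ and $h(M)\le2\delta_0$, put
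$$F_0(x,y)=z^{-s}G\big(S^+(M)v,h(M)\big)=G\big(S^+(M)Z,\,zh(M)\big).$$
This function is symmetric in $x$ and $y$. From now on $R=(|S^+(M)v|^2+h(M)^2)^{1/2}$. We claim that
$$R\le C,\qquad|\pi(M)v|\le CR,\qquad z\le CR,\qquad h(M)\ge-\tau_*R.\tag{2.7}$$
The first two bounds are clear. Since $h(x),h(y)\ge0$, Taylor's formula gives $h(M)\ge\frac z2|v\cdot\mathbf n(M)|-Cz^2$. If $|v\cdot\mathbf n(M)|\ge1/2$, then $h(M)\ge z/8$. Otherwise $R\ge c$ and $h(M)\ge-Cz^2$. In both cases the last two bounds follow for small $z_0$.

*Step 3.* The common Brownian motion moves $M$ and leaves $Z$ fixed. We show that $\Delta_MF_0\le CF_0$.

Take a local smooth orthonormal frame $f_1,\dots,f_{d-1}$ of $\mathbf n^\perp$. Put $\Psi_i=f_i\cdot S^+\pi v$ for $i<d$, and $\Psi_d=h$. These functions of $M$ have bounded derivatives, uniformly in $v$. Since $\partial_w(\pi v)=-(v\cdot Sw)\mathbf n-(v\cdot\mathbf n)Sw$, we have
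$$\nabla\Psi_i=-(v\cdot\mathbf n)f_i+O(|\pi v|)\quad(i<d),\qquad\nabla\Psi_d=\mathbf n.$$
By (2.7), $\nabla\Psi_i\cdot\nabla\Psi_j=\delta_{ij}+O(R)$. So (2.6) gives
$$\Delta_M[G(\Psi)]\le-cR^{-s-2}+CR^{-s-1}\le C\le CG(\Psi).$$

*Step 4.* Suppose that $x\in\partial D$. Let a dot denote the derivative when $x$ moves in the direction $\mathbf n(x)$. We show that $|\dot F_0|\le CF_0$.

Put $a=S^+(M)Z$ and $\eta=zh(M)$. The vector $(a,\eta)$ has length $zR$, so $|\nabla G(a,\eta)|\le CF_0/(zR)$. It is therefore enough to show that $\dot a$ and $\dot\eta$ are $O(zR)$.

We have $\dot Z=-\mathbf n(x)$ and $\dot M=\mathbf n(x)/2$. By (2.7),
$$\mathbf n(M)-\mathbf n(x)=\tfrac12S(M)Z+O(z^2)=O(zR).$$
At the point $M$ we have $S^+\mathbf n=0$ and $\partial_{\mathbf n}\pi=0$. Hence
$$\dot a=\tfrac12(\partial_{\mathbf n}S^+)\pi Z+O(zR)=O(zR).$$
Let $p=v\cdot\mathbf n(x)$. Then $\dot z=-p$, $h(M)=zp/2+O(z^2)$ and $1-p^2=O(R^2)$. Therefore
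$$\dot\eta=-p\,h(M)+\tfrac z2\,\mathbf n(M)\cdot\mathbf n(x)=\tfrac z2(1-p^2)+O(z^2)=O(zR).$$
By symmetry, the same bound holds when $y\in\partial D$.

*Step 5.* Let $\chi_1$ be a smooth cutoff equal to 1 for $z\le z_0$ and to 0 for $z\ge2z_0$. Let $\chi_2$ be a smooth cutoff equal to 1 for $h(M)\le\delta_0$ and to 0 for $h(M)\ge2\delta_0$. Put
$$F=\chi_1\big[\chi_2F_0+(1-\chi_2)z^{-s}\big]+1-\chi_1.$$
Since $\operatorname{dist}(x,\partial D)\le|h(M)|+z/2\le CR$ where $F_0$ is defined, (2.4) holds.

On the compact set $\{z\ge z_0\}$, $F$ is smooth and positive. On $\{z\le z_0,\ h(M)\ge\delta_0\}$, neither point is on $\partial D$, and $z^sF$ has bounded derivatives in $M$. So the inequalities of Steps 3 and 4 hold for $F$ everywhere.

By Itô's formula, $e^{-C(t+L^X_t+L^Y_t)}F(X_t,Y_t)$ is a positive local supermartingale up to the meeting time of $X$ and $Y$. Since $F$ tends to infinity on the diagonal, that time is a.s. infinite. Finally, $C(t+L^X_t+L^Y_t)\le K_t$ for large $c_*$, which gives (2.5). ∎

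## 3. The Lyapunov spectrum for small spherical holes

For a unit vector $y$ and a linear subspace $V$, let $g(y,V)=\log\operatorname{dist}(y,V)\le0$. For $1\le k\le d-1$, take $x\in\mathbb S$ and a $k$-dimensional subspace $V\subset x^\perp$, and put
$$\Lambda_k=k+\int_{\mathbb S}g(y,V)\big(2|x-y|^{-d}+d-2\big)\,\omega(dy).\tag{3.1}$$
The integral converges because $g(y,V)=O(|x-y|^2)$ near $x$. By symmetry, it does not depend on $x$ or $V$. Put $\Lambda_0=0$.

**Theorem 3.1.** *In the earthworm model with $r\to0$ and $N=1$, and also in the setting of Theorem 1.4(i),*
$$\frac{2|D|}{|\mathbb S|\,Nr^{d-2}}(\lambda_1+\dots+\lambda_k)\longrightarrow\Lambda_k,\qquad1\le k\le d-1.$$

In particular, the sequence $\Lambda_k$ is concave. The next lemma is proved in the Appendix.

**Lemma 3.2.** *We have $\Lambda_1>0>\Lambda_{d-1}$. Hence the piecewise linear interpolation of $k\mapsto\Lambda_k$ has a unique zero $\Delta_d$ in $(0,d-1]$, and $1<\Delta_d<d-1$. For $d=3$,*
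$$\Lambda_1=\sqrt2+\log2-1-\log(1+\sqrt2),\qquad\Lambda_2=1-\sqrt2\log(1+\sqrt2).$$
*If $d\to\infty$ and $k/d\to t\in(0,1)$, then $\Lambda_k/d\to t+\frac12\log(1-t)$.*

Suppose that $\partial D$ is a finite union of spheres. On a sphere of radius $\varrho$, put $\kappa=1/\varrho$ if $D$ lies outside it, and $\kappa=-1/\varrho$ if $D$ lies inside. For $x\in\partial D$ and a $k$-dimensional subspace $V\subset\mathbf n(x)^\perp$, let
$$\Gamma(x,V)=k\kappa(x)+H^x\big(g(\mathbf n(e(\zeta-)),V)\big).$$
The following lemma extends the calculations of [BCJ, BCP] from lengths to $k$-dimensional volumes.

**Lemma 3.3.** *If $\partial D$ is a finite union of spheres, then for $1\le k\le d-1$,*
$$\int_{\partial D}\inf_V\Gamma(x,V)\,dx\le2|D|(\lambda_1+\dots+\lambda_k)\le\int_{\partial D}\sup_V\Gamma(x,V)\,dx.$$

*Proof.* Let $v_1,\dots,v_k$ be an independent, uniformly distributed orthonormal frame. When $X_t\in D$, put $w_t=A_tv_1\wedge\dots\wedge A_tv_k$, and let $V_t$ be the span of these vectors. By Lemma 2.1, a.s., $w$ does not vanish and is constant during each excursion. Also, $V_t$ is tangent to $\partial D$ at the starting point of the current excursion.

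*Step 1.* We show that, near each sphere, $X\wedge w$ is a continuous semimartingale.

Consider stopping times $T_1<T_2$ at which $X\in D$ and between which $X$ stays in a thin shell around one sphere. A locally finite family of such intervals contains all visits to $\partial D$. Place the origin at the center of the sphere, so that $\mathbf n(x)=\kappa x$ on it. By localization, we may assume that the Lipschitz constants of the flow are bounded.

Let $Y^i$ start from $X_0+\varepsilon v_i$, and let $Z^i=Y^i-X$. Put
$$W^\varepsilon=\varepsilon^{-k}X\wedge Z^1\wedge\dots\wedge Z^k=\varepsilon^{-k}X\wedge Y^1\wedge\dots\wedge Y^k.$$
The $Z^i$ have finite variation, and each process is pushed along its own position vector. So for small $\varepsilon$,
$$dW^\varepsilon=\varepsilon^{-k}\,dB\wedge Z^1\wedge\dots\wedge Z^k+\kappa W^\varepsilon\Big(dL^X+\sum_idL^{Y^i}\Big).$$
As $\varepsilon\to0$, $Z^i_t/\varepsilon\to A_tv_i$ boundedly, for a.e. $t$. The increments of $L^{Y^i}$ converge to those of $L=L^X$, uniformly in probability, by Itô's formula for $|Y^i|^2$. We solve the linear equation with an integrating factor and pass to the limit. This gives a continuous semimartingale $W$ such that $W_t=X_t\wedge w_t$ when $X_t\in D$, and
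$$dW=dB\wedge w+(k+1)\kappa W\,dL.\tag{3.2}$$

Let $(a,b)\subset[T_1,T_2]$ be an excursion interval, and let $w,V$ be the values on it. Since $X_a\perp V$, we have, for all $y\in\mathbb R^d$,
$$|W_a|=\varrho|w|,\qquad|W_b|=\varrho|w|\,e^{g(\mathbf n(X_b),V)},\qquad\frac{\langle W_a,y\wedge w\rangle}{|W_a|^2}=\frac{X_a\cdot y}{\varrho^2}.\tag{3.3}$$
The first and third identities hold also for the excursion straddling $T_2$, if it starts after $T_1$.

The process $W$ does not vanish when $X\in\partial D$. Indeed, let $a_0$ be the first time when it does. Then $|w_t|\le\varrho^{-1}\sup_{[a_0,t]}|W|$ for $t>a_0$. Gronwall's lemma applied to (3.2) gives $W=0$ on $[a_0,T_2]$. Hence $w_{T_2}=0$, a contradiction.

*Step 2.* We prove that, when $X_t\in D$,
$$\log|w_t|=k\int_0^t\kappa(X_u)\,dL_u+\sum_eg\big(\mathbf n(e(\zeta-)),V_e\big).\tag{3.4}$$
Here $V_e$ is the value of $V$ during $e$. The sum runs over the excursions completed by time $t$, including the initial path from $X_0$ to $\partial D$.

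Start at the first visit to $\partial D$ after $T_1$. Let $\widehat X$ and $\widehat W$ be $X$ and $W$, stopped at $T_2$ and time changed by the right continuous inverse of $L$. These semimartingales have no continuous martingale part. To see this, fix $\delta>0$ and consider the intervals that run from a visit to $D^\delta$ to the next visit to $\partial D$. Their contribution is piecewise constant after the time change. The remaining martingale terms have quadratic variation at most $C\int\mathbf 1\{X_u\notin D^\delta\}\,du$, which tends to 0 with $\delta$.

Apply Itô's formula for semimartingales with jumps to $\log|\widehat W|-\log|\widehat X|$, up to the last visit to $\partial D$ before $T_2$. Let $a(u)$ be the last boundary time not exceeding $u$. By (3.2) and (3.3), the first order terms, written in real time, are
$$\frac{\langle W_{a(u)},dW_u\rangle}{|W_{a(u)}|^2}-\frac{X_{a(u)}\cdot dX_u}{\varrho^2}=(k+1)\kappa\,dL_u-\kappa\,dL_u=k\kappa\,dL_u.$$
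Over an excursion, $W_b-W_a=(X_b-X_a)\wedge w$. So by (3.3) the linear parts of the jump corrections cancel as well, and each excursion contributes exactly $g(\mathbf n(X_b),V)$.

At the first visit to $\partial D$ we have $|W|=\varrho|w_{T_1}|e^{g(\mathbf n(X),V_{T_1})}$. At the last one, $|W|=\varrho|w_{T_2}|$. Summing over the intervals $[T_1,T_2]$ proves (3.4).

*Step 3.* We take expectations in (3.4).

The functions $g(\cdot,V)$ are bounded in every $L^p(\omega)$, $p<\infty$, uniformly in $V$. By (2.1) and Hölder's inequality,
$$\sup_V\mathbb E^x|g(\mathbf n(x'),V)|\le C\operatorname{dist}(x,\partial D)^{-1/2},$$
and this bound is $m$-integrable. So the initial path and the excursion straddling $t$ have terms with bounded expectation.

At the start of an excursion, $V_e$ is determined by the continuous processes $X$ and $W$. Hence (2.2) applies, and gives
$$\frac t{2|D|}\int_{\partial D}\inf_V\Gamma\,dx-C\le\mathbb E\log|w_t|\le\frac t{2|D|}\int_{\partial D}\sup_V\Gamma\,dx+C.$$
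Finally, $\|\wedge^kA_t\|\,|\langle w_0,w^*\rangle|\le|w_t|\le\|\wedge^kA_t\|$, where $w^*$ is the wedge product of the first $k$ right singular vectors of $A_t$. The variable $\log|\langle w_0,w^*\rangle|$ is integrable, and its law does not depend on $t$. Divide by $t$ and let $t\to\infty$. ∎

*Proof of Theorem 3.1.* Put $R=1/(4r)$ for the torus, and $R=\min_{i\ne j}|x_i-x_j|/(8r)$ for the perforated ball. Then $R\to\infty$, and each hole is surrounded by a shell in $D$ with radii $r$ and $2Rr$. All error terms below are uniform in $x$ and $V$.

Let $x$ lie on a hole. For the exterior of the unit ball in $\mathbb R^d$, the Poisson kernel shows that the excursion law has endpoint density $2|x-y|^{-d}$ with respect to $\omega$, and gives mass $d-2$ to escape. We use scaling and monotone convergence. The excursions that stay within distance $Rr$ of the center contribute $r^{-1}$ times the $2|x-y|^{-d}$ part of (3.1), up to $o(r^{-1})$. The other excursions have total mass $(d-2+o(1))/r$.

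Consider the Poisson kernel of the shell $\{1<|y|<2R\}$ at a point of norm $R$, restricted to the inner sphere. Expand it in zonal harmonics. The coefficient of degree 0 is at least $R^{2-d}/2$, and that of degree $j$ lies in $[0,R^{2-d-j}]$. So this kernel is constant up to a factor $1+O(1/R)$.

Now decompose an excursion according to its successive visits to the spheres of radii $Rr$ and $2Rr$ around a hole. If it comes from distance at least $Rr$ from the center and ends on that hole, the normal at its endpoint has conditional density $1+o(1)$ with respect to $\omega$. In the torus, this proves that $\Gamma(x,V)=r^{-1}(\Lambda_k+o(1))$, and Lemma 3.3 finishes the proof.

In the perforated ball, let $q(x)$ be the $H^x$-measure of the excursions that end on the outer sphere. They leave their hole's shell inside $\mathcal B(0,3/4)$, and the Poisson kernel of the unit ball is bounded there. By (3.1) and the estimates above, applied to the remaining excursions, it suffices to bound the contribution of the outer sphere in terms of $q$.

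To do this, let $f$ be harmonic in $D$, equal to 1 on the outer sphere and to 0 on the holes. Then $q=\partial_{\mathbf n}f$ on the holes. On the outer sphere, $-\partial_{\mathbf n}f(x)$ is the $H^x$-measure of the excursions that end on a hole. This is at most $C$, by comparison with the shell $\{3/4<|y|<1\}$. Since the total flux of $f$ is zero, $\int_{\text{holes}}q\,dx\le C$.

An excursion from a hole that ends on the outer sphere must cross $\partial\mathcal B(0,7/8)$. The total $H^x(\cdot)\,dx$-measure of the excursions from the holes that cross this sphere is at most $C$, by the same flux argument with the shell $\{3/4<|y|<7/8\}$. From that sphere, the exit density on the outer sphere is at most $C$. So these excursions contribute $O(1)$ to $\int_{\text{holes}}\sup_V|\Gamma(x,V)-r^{-1}\Lambda_k|\,dx$, and all the others contribute $o(Nr^{d-2})$.

For $x$ on the outer sphere, $|\Gamma(x,V)|\le C$. Indeed, the excursions that return to this sphere have endpoint density at most $2|x-y|^{-d}$. The others have bounded mass, and the normal at their endpoint has bounded density. Lemma 3.3 now gives
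$$2|D|(\lambda_1+\dots+\lambda_k)=|\mathbb S|Nr^{d-2}(\Lambda_k+o(1))+O(1).\qquad∎$$

## 4. The dimension of the statistical equilibrium

We begin with the upper bound, which uses only the Lipschitz property and differentiability at typical points.

**Lemma 4.1.** *If $\lambda_1\ne0$, then $\limsup_{\varrho\to0}\log\mu(\mathcal B(X_0,\varrho))/\log\varrho\le\dim_L$, a.s.*

*Proof.* Let $k$ be as in the definition of $\dim_L$. Choose real numbers $a_1\ge\dots\ge a_{k+1}$ with $a_i>\lambda_i$ and $a_{k+1}<0$. Put $h_0=\sum_{i\le k}(a_i-a_{k+1})$. As $a_i\downarrow\lambda_i$, we have $h_0/|a_{k+1}|\to\dim_L$.

For an integer $T$, put $\theta=e^{a_{k+1}T}$ and $\varphi_j=\varphi_{jT,(j+1)T}$. Call $x$ *$j$-good* if $\varphi_j$ has a derivative $A$ at $x$, with $\alpha_i(A)\le e^{a_iT}$ for $i\le k+1$, and
$$|\varphi_j(y)-\varphi_j(x)-A(y-x)|\le\theta|y-x|\qquad\text{for }|y-x|\le\delta.$$
If we take $T$ large and then $\delta$ small, $X_0$ is 0-good with probability as close to 1 as we wish.

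Define the *cost* of $x$ at step $j$ to be $h_0T$ if $x$ is $j$-good, and $d(K_{jT,(j+1)T}+|a_{k+1}|T)$ otherwise. Let $E$ have diameter at most $\varrho\le\delta$, and let $x\in E$. Then $\varphi_j(E)$ can be covered by $C\exp(\text{cost of }x)$ sets of diameter at most $\theta\varrho$, where $C$ depends only on $d$. For good $x$, this holds because $\varphi_j(E)$ lies in a box with sides $C\varrho e^{a_iT}$ for $i\le k$ and remaining sides $C\varrho\theta$. For other $x$, it follows from the Lipschitz bound.

Fix $\varepsilon>0$. By uniform integrability of $K_T/T$, for all large $T$ we can choose $\delta$ so that the expected cost of $X_0$ is at most $(h_0+\varepsilon)T$. Let $E_n$ be the set of positions at time 0 of the trajectories that start at time $-nT$ and have total cost at most $(h_0+2\varepsilon)nT$. This set depends only on $B$. By the ergodic theorem, $X_0\in E_n$ for all large $n$, a.s.

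There are $2^n$ patterns of good and bad steps, and the pattern determines the costs. Applying the covering estimate $n$ times for each pattern, we cover $E_n$ by at most
$$\mathcal N_n=C_\delta(2C)^ne^{(h_0+2\varepsilon)nT}$$
sets of diameter at most $\delta\theta^n$. So the points $x\in E_n$ with $\mu(\mathcal B(x,2\delta\theta^n))\le n^{-2}/\mathcal N_n$ form a set of $\mu$-measure at most $n^{-2}$. By the Borel–Cantelli lemma, the limsup in the statement is at most $(h_0+2\varepsilon+T^{-1}\log2C)/|a_{k+1}|$. Let $T\to\infty$, $\varepsilon\to0$ and $a_i\downarrow\lambda_i$. ∎

In the next three lemmas, $\lambda_1>0$ and $0<s<\dim_L$, so that $s<d-1$. We identify functions on $\mathbb S$ with functions on $\mathbb R^d\setminus\{0\}$ that are homogeneous of degree $-s$.

The first lemma says that reflection randomizes directions. It is essential that the event $\mathcal K$ does not depend on the vector $v$.

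**Lemma 4.2.** *Let $1<p<q<\infty$ and $\eta>0$. There are an integer $t_1$, constants $\delta,C>0$, and an event $\mathcal K\subset\{X_0\in D^\delta\}$ determined by the path up to time $t_1$, with the following properties. We have $\mathbb P(\mathcal K)\ge1-\eta$, and for all $f\ge0$ on $D\times\mathbb S$ and a.e. $x$,*
$$\big\|v\mapsto\mathbb E^x[f(X_{t_1},A_{t_1}v);\mathcal K]\big\|_{L^q(\omega)}\le C\|f\|_{L^p(m\times\omega)}.$$

*Proof. Step 1.* We prove an estimate for a weighted X-ray transform.

Give the set of orthonormal pairs $(n,u)$ its rotation invariant probability measure. For a function $\phi$ on $\mathbb S$, put
$$\mathcal R\phi(n,u)=\int_{-\pi/2}^{\pi/2}\phi(u\cos\psi+n\sin\psi)(\cos\psi)^{d-2-s}\,d\psi.$$
Since $d-2-s>-1$, the weight belongs to $L^{r_1}$ for some $r_1>1$. By rotation invariance, $\mathcal R$ is bounded from $L^1$ to $L^1$ and from $L^\infty$ to $L^\infty$.

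Let $\psi,\psi'$ be independent angles with density proportional to the weight. Let $v,v'$ be the corresponding points on the great circle through a random pair $(n,u)$. Then $\|\mathcal R\phi\|_2^2=C\,\mathbb E[\phi(v)\phi(v')]$. The law of $(v,v')$ is rotation invariant, and the angle $\vartheta=|\psi-\psi'|$ between these points has a density $f_1\in L^{r_1}$. So $(v,v')$ has density $cf_1(\vartheta)(\sin\vartheta)^{2-d}$ with respect to $\omega\times\omega$.

By Hölder's inequality, this zonal kernel belongs to $L^{r_2}(\omega)$ for some $r_2>1$. Young's inequality gives $\|\mathcal R\phi\|_2\le C\|\phi\|_{p_0}$, where $p_0=2r_2/(2r_2-1)<2$. By Riesz–Thorin interpolation, there is a continuous function $\beta$ on $(1,\infty)$ such that
$$1<\beta(b)<b,\qquad\|\mathcal R\phi\|_b\le C\|\phi\|_{\beta(b)}.\tag{4.1}$$

*Step 2.* We show that one block of time improves integrability.

Let $t_0\ge2$ be an integer and $A=A_{t_0}$. Let $\mathcal K_0$ be the event that

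- $X_0$ and $X_{t_0}$ belong to $D^\delta$,
- $X$ visits $\partial D$ during $[1,t_0]$, and
- $\delta\le\alpha_{d-1}(A)\le\alpha_1(A)\le1/\delta$.

By Lemma 2.1, $\mathbb P(\mathcal K_0)$ is close to 1 if $t_0$ is large and then $\delta$ is small. Put $\mathcal Tf(x,v)=\mathbb E^x[f(X_{t_0},Av);\mathcal K_0]$.

Let $n'$ and $n''$ be the normals at the first and last boundary points visited in $[0,t_0]$. By (2.1), the law of $n'$ on $\mathcal K_0$ is at most $C\omega$ under $\mathbb P^x$.

The law of $(X_{t_0},n'')$ on $\mathcal K_0$ is at most $Cm\times\omega$ under $\mathbb P^x$. Indeed, the law of the path on $[1,t_0]$ is at most $C$ times its stationary law. Time reversal of the stationary path turns the last boundary point into the first one, and then (2.1) applies.

Write $v=u\cos\psi+n'\sin\psi$ with $u\in\mathbb S\cap n'^\perp$. Then $\omega(dv)=c(\cos\psi)^{d-2}d\psi\,du$ and $Av=\cos\psi\,Au$. For $\phi\ge0$ and conjugate exponents $a,a'$, we obtain
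$$\begin{aligned}\int\phi(v)\,\mathcal Tf(x,v)\,\omega(dv)&=c\,\mathbb E^x\Big[\int\mathcal R\phi(n',u)\,f(X_{t_0},Au)\,du;\mathcal K_0\Big]\\&\le C\|\mathcal R\phi\|_{a'}\Big(\mathbb E^x\Big[\int f(X_{t_0},Au)^a\,du;\mathcal K_0\Big]\Big)^{1/a}.\end{aligned}$$
On $\mathcal K_0$, the map $u\mapsto Au/|Au|$ is uniformly bi-Lipschitz from $\mathbb S\cap n'^\perp$ onto $\mathbb S\cap n''^\perp$, and $|Au|\ge\delta$. So the last factor is at most $C\|f\|_{L^a(m\times\omega)}$. By (4.1) and duality,
$$\|\mathcal Tf(x,\cdot)\|_{L^{a^*}(\omega)}\le C\|f\|_{L^a(m\times\omega)},$$
uniformly in $x$. Here $a^*>a$ is the exponent conjugate to $\beta(a')$.

*Step 3.* The map $a\mapsto a^*$ is continuous and has no fixed point in $(1,\infty)$. So some number $\ell$ of iterations takes $p$ beyond $q$, and $\ell$ does not depend on $t_0$ or $\delta$. Choose $t_0$ and $\delta$ with $\mathbb P(\mathcal K_0^c)\le\eta/\ell$. Put $t_1=\ell t_0$, and let $\mathcal K$ be the event that $\mathcal K_0$ occurs in each of the $\ell$ blocks. By the Markov property and the chain rule, the function in the lemma is $\mathcal T^\ell f(x,\cdot)$. ∎

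Let $F=F_s$. We now show that, on one likely event, $F$ contracts in the mean for all nearby starting points $y$.

**Lemma 4.3.** *There is $\gamma>0$ with the following property. For every $\eta>0$ and all large integers $T$, there is an event $\mathcal G$, determined by $X_0$ and the path of $B$ on $[0,T]$, such that $\mathbb P(\mathcal G)\ge1-\eta$ and*
$$\mathbb E^{x,y}[F(X_T,Y_T);\mathcal G]\le e^{-\gamma T}F(x,y)+C(x)\qquad\text{for all }y\ne x.$$
*Here $C(x)$ is finite for a.e. $x$ and may depend on $T$.*

*Proof.* Choose a noninteger $s'\in(s,\dim_L)$, and let $c_*$ be so large that (2.5) holds for both $s$ and $s'$. Put
$$p=\frac{s'}s,\qquad\gamma=\frac{\Sigma(s')}{4p},\qquad C_1=2\,\mathbb EK_1,\qquad C_2=\frac{C_1+3\gamma}{s'-s}.$$
Choose $q>p$ with $(d-1)(C_1+C_2)\le\gamma q$. Apply Lemma 4.2 with $\eta/2$, and decrease $\delta$ so that $m(D\setminus D^\delta)\le\eta/4$. Let
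$$\mathcal G=\mathcal K\cap\{\Phi^{s'}(A_{t_1,T})\ge e^{3p\gamma T}\}\cap\{K_T\le C_1T\}\cap\{X_T\in D^\delta\}.$$
Then $\mathbb P(\mathcal G)\ge1-\eta$ for large $T$. We may assume that $x\in D^\delta$, since otherwise $\mathbb P^x(\mathcal G)=0$. The constants $C$ below do not depend on $T$ or $x$.

*Step 1.* We estimate the linearized flow. Put
$$f(x,v)=\mathbb E^x\big[|A_{T-t_1}v|^{-s};\ \Phi^{s'}(A_{T-t_1})\ge e^{3p\gamma T}\big].$$
By Jensen's inequality and (2.3) with exponent $s'$, we have $\|f\|_{L^p(m\times\omega)}\le Ce^{-3\gamma T}$. Let $\theta=e^{-C_2T}$ and
$$J(v)=\mathbb E^x[(|A_Tv|+\theta)^{-s};\mathcal G],\qquad v\in\mathbb S.$$
The Markov property and Lemma 4.2 give $\|J\|_{L^q(\omega)}\le Ce^{-3\gamma T}$.

On $\mathcal G$ we have $\|A_T\|\le e^{C_1T}$. So $J(v')\ge2^{-s}J(v)$ whenever $|v-v'|\le\theta e^{-C_1T}$. Such points $v'$ fill a cap of measure at least $ce^{-\gamma qT}$. It follows that
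$$\sup_vJ(v)\le Ce^{-2\gamma T}.\tag{4.2}$$

*Step 2.* We pass to the nonlinear flow. Let $Q=|X_T-Y_T|/|x-y|$. Lemma 2.2 with exponent $s'$ gives $\mathbb E^{x,y}[Q^{-s'};\mathcal G]\le Ce^{C_1T}$. Splitting according to whether $Q\ge\theta$, we obtain
$$\mathbb E^{x,y}[Q^{-s};\mathcal G]\le2^s\,\mathbb E^{x,y}[(Q+\theta)^{-s};\mathcal G]+C\theta^{s'-s}e^{C_1T}.$$
The last term equals $Ce^{-3\gamma T}$. For a.e. $x$, we have $Q-|A_T(y-x)|/|y-x|\to0$ a.s. as $y\to x$. Bounded convergence and (4.2) yield
$$\limsup_{y\to x}\mathbb E^{x,y}[Q^{-s};\mathcal G]\le Ce^{-2\gamma T}.$$
By (2.4), $F(X_T,Y_T)\le CQ^{-s}F(x,y)$ on $\mathcal G$. So for large $T$, the asserted inequality holds without the term $C(x)$ when $y$ is in some neighborhood of $x$. Outside this neighborhood $F(x,\cdot)$ is bounded, and (2.5) bounds the left-hand side by $e^{C_1T}F(x,y)$. ∎

The last lemma turns this contraction into a recurrence property of potentials.

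**Lemma 4.4.** *There are an integer $T$ and constants $M_0<\infty$, $p_1>0$ with the following property. Let $X$ have any initial law, let $\nu$ be a probability measure on $\overline D$, and put*
$$U_j=\int F\big(X_{jT},\varphi_{0,jT}(y)\big)\,\nu(dy).$$
*If $\mathbb E\log(1+U_0)<\infty$, then $\limsup_{j\to\infty}\mathbb P(U_j\le M_0)\ge p_1$.*

*Proof.* Let $\gamma$ be as in Lemma 4.3. By uniform integrability, there is $\eta\le1/2$ such that $\mathbb E[K_T;E]\le\gamma T/4$ for every $T$ and every event $E$ of probability at most $\eta$. Fix $T$ and $\mathcal G$ as in Lemma 4.3, with $\gamma T/4>\log2$.

First suppose that $X_0=x$ and $U_0<\infty$. For a positive random variable $W$, Jensen's inequality gives
$$\mathbb E^x\log(1+U_1)\le-\mathbb E^x\log W+\log\mathbb E^x[W(1+U_1)].$$
Take $W=e^{-K_T}$ and put $C_0=\mathbb EK_1$. By (2.5),
$$\mathbb E^x\log(1+U_1)-\log(1+U_0)\le C_0T.\tag{4.3}$$
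Next take $W=e^{\gamma T}\mathbf 1_{\mathcal G}+e^{-K_T}\mathbf 1_{\mathcal G^c}$. Integrating Lemma 4.3 and (2.5) against $\nu$, we obtain $\mathbb E^x[W(1+U_1)]\le C'(x)+2U_0$, where $C'(x)=e^{\gamma T}(1+C(x))$. Hence
$$\mathbb E^x\log(1+U_1)-\log(1+U_0)\le b(x)+\log\Big(2+\frac{C'(x)}{1+U_0}\Big),\tag{4.4}$$
where $b(x)=-\gamma T\,\mathbb P^x(\mathcal G)+\mathbb E^x[K_T;\mathcal G^c]$.

By the choice of $\eta$ and $T$, $\int b\,dm\le-\gamma T/4<-\log2$. The function
$$b_0(x)=\min\{C_0T,\ b(x)+\log(2+C'(x)/M_0)\}$$
takes values in $[-\gamma T,C_0T]$. By bounded convergence, we can fix $M_0$ with $\int b_0\,dm<0$. By (4.3) and (4.4),
$$\mathbb E^x\log(1+U_1)-\log(1+U_0)\le b_0(x)+(C_0+\gamma)T\,\mathbf 1\{U_0\le M_0\}.$$

This holds for every $\nu$. So we may apply it at time $jT$ to the point $X_{jT}$ and the measure $\varphi_{0,jT}\nu$, which are independent of the later noise. Summing over $j<n$ gives
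$$0\le\mathbb E\log(1+U_0)+\sum_{j<n}\big(\mathbb E\,b_0(X_{jT})+(C_0+\gamma)T\,\mathbb P(U_j\le M_0)\big).$$
The law of $X_{jT}$ converges to $m$ in total variation. Dividing by $n$, we obtain the lemma with $p_1=-\int b_0\,dm\big/\big((C_0+\gamma)T\big)$. ∎

*Proof of Theorem 1.2.* By Lemma 4.1, we may assume that $\lambda_1>0$, and only the lower bound remains. Put
$$\underline d_t=\liminf_{\varrho\to0}\frac{\log\mu_t(\mathcal B(X_t,\varrho))}{\log\varrho}.$$
The Lipschitz map $\varphi_{0,1}$ takes $(X_0,\mu_0)$ to $(X_1,\mu_1)$, so $\underline d_1\le\underline d_0$. These two variables have the same law, so they are a.s. equal. By ergodicity, $\underline d_0$ is a.s. constant.

Let $0<s<\dim_L$. Apply Lemma 4.4 with $X$ stationary and $\nu=m$. This is allowed because $U_0\le C\operatorname{dist}(X_0,\partial D)^{-s}$ by (2.4). Put $I(x,\nu)=\int|x-y|^{-s}\nu(dy)$. By (2.4) and stationarity, there is $M_1<\infty$ such that
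$$\limsup_{j\to\infty}\mathbb P\big(I(X_0,\varphi_{-jT,0}m)\le M_1\big)\ge p_1.$$
The functional $I$ is lower semicontinuous, and $\varphi_{-jT,0}m\to\mu$ a.s. Hence $I(X_0,\mu)\le M_1$ with probability at least $p_1$. On this event, $\mu(\mathcal B(X_0,\varrho))\le M_1\varrho^s$ for all $\varrho$. So the constant $\underline d_0$ is at least $s$. Let $s\uparrow\dim_L$. ∎

*Proof of Theorem 1.3.* (i) Apply Lemma 4.4 with any $s\in(0,\dim_L)$, $X_0=x$ and $\nu=\delta_y$. With probability at least $p_1$, we have $F(X_{jT},Y_{jT})\le M_0$ for infinitely many $j$. By (2.4), there is $\varepsilon_0>0$ such that the event $E=\{\limsup_{t\to\infty}|X_t-Y_t|\ge\varepsilon_0\}$ satisfies $\mathbb P^{x,y}(E)\ge p_1$ for all $x\ne y$.

The two processes never meet, by Lemma 2.2. So the conditional probability of $E$ given the past is at least $p_1$ at all times. Lévy's zero–one law gives $\mathbb P^{x,y}(E)=1$.

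(ii) We use the notation of Lemma 4.1, with $k=0$. Consider a point within distance $\delta$ of $X_{jT}$. The map $\varphi_j$ multiplies its distance from $X_{jT}$ by at most $2e^{a_1T}$ if $X_{jT}$ is $j$-good, and by at most $e^{K_{jT,(j+1)T}}$ otherwise. For large $T$ and small $\delta$, the logarithm of this factor has negative mean. By the ergodic theorem, the products of these factors are a.s. bounded and tend to 0 exponentially fast.

So, a.s., all trajectories that start close enough to $X_0$ stay within $\delta$ of $X$ at the times $jT$ and approach it exponentially fast along these times. The intermediate times are controlled because $K_{jT,(j+1)T}=o(j)$. Fubini's theorem completes the proof. ∎

*Proof of Theorems 1.1 and 1.4.* The number $\dim_L$ does not change when all exponents are multiplied by one positive constant. So Theorem 3.1 and Lemma 3.2 show that $\lambda_1>0$ eventually, and that $\dim_L\to\Delta_d$. Theorem 1.2 gives $\dim\mu\to\Delta_d$.

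For $d=3$ we have $\Delta_3=1+\Lambda_1/(\Lambda_1-\Lambda_2)$, which is the stated value. The limit of $\Delta_d/d$ is the point where $t+\frac12\log(1-t)$ changes sign in $(0,1)$.

For Theorem 1.4(ii), use Lemma 3.3 with $k=1$. Since $g\le0$,
$$2|D|\lambda_1\le\int_{\partial D}\kappa\,dx=|\mathbb S|(Nr^{d-2}-1)<0.\qquad∎$$

## Appendix

*Proof of Lemma 3.2.* Let $d=3$. The value of $\Lambda_1$ is given by the two integrals in [BCP, Lemma 3.2].

For $k=2$ we have $g(y,V)=\log|x\cdot y|$. Since $x\cdot y$ is uniform on $[-1,1]$, we get $\int g\,d\omega=-1$. Put $u=|x-y|/2$. Then $x\cdot y=1-2u^2$, and $u$ has density $2u$ on $[0,1]$. So
$$\begin{aligned}\int2|x-y|^{-3}g\,d\omega&=\int_0^1\frac{\log|1-2u^2|}{2u^2}\,du\\&=\left[-\frac{\log|1-2u^2|}{2u}-\frac1{\sqrt2}\log\left|\frac{1+\sqrt2u}{1-\sqrt2u}\right|\right]_0^1=-\sqrt2\log(1+\sqrt2).\end{aligned}$$
The antiderivative is continuous at $u=1/\sqrt2$. This gives the formula for $\Lambda_2$. Numerically, $\Lambda_1\approx0.225987$ and $\Lambda_2\approx-0.246450$.

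For general $d$, let $P_V$ be the orthogonal projection onto $V$, and let $\psi$ be the digamma function. The harmonic extension of $|P_Vy|^2$ from $\mathbb S$ to the unit ball is $|P_Vy|^2+\frac kd(1-|y|^2)$. Taking its normal derivative at $x$, we find
$$\int|P_Vy|^2\,2|x-y|^{-d}\,\omega(dy)=\frac{2k}d,\qquad\int|P_Vy|^2\big(2|x-y|^{-d}+d-2\big)\,\omega(dy)=k.\tag{A.1}$$
We have $g(y,V)=\frac12\log(1-|P_Vy|^2)\le-\frac12|P_Vy|^2$. Under $\omega$, the variable $1-|P_Vy|^2$ has the beta distribution with parameters $(d-k)/2$ and $k/2$. Therefore
$$\Lambda_k\le k-\frac kd-\frac{d-2}2\Big(\psi\big(\tfrac d2\big)-\psi\big(\tfrac{d-k}2\big)\Big).\tag{A.2}$$

Write $y=x\cos\alpha+\xi\sin\alpha$, where $\xi$ is uniform on $\mathbb S\cap x^\perp$, and put $b=|P_V\xi|^2$. By concavity, $\log(1-b\sin^2\alpha)\ge\sin^2\alpha\,\log(1-b)$. By (A.1) with $k=d-1$, the integral of $\sin^2\alpha$ against the measure in (3.1) equals $d-1$. So for $k\le d-2$,
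$$\Lambda_k\ge k+\frac{d-1}2\,\mathbb E\log(1-b)=k-\frac{d-1}2\Big(\psi\big(\tfrac{d-1}2\big)-\psi\big(\tfrac{d-1-k}2\big)\Big).\tag{A.3}$$
Since $\psi(a)-\log a\to0$ as $a\to\infty$, (A.2) and (A.3) give the limit of $\Lambda_k/d$.

For $k=1$ and $j\ge1$, the quantity
$$(d-1)\,\mathbb Eb^j=\prod_{1\le i<j}\frac{1+2i}{d-1+2i}$$
is nonincreasing in $d$. Expanding the logarithm, we see that the bound (A.3) is nondecreasing in $d$. At $d=4$ it equals $3\log2-2>0$. Hence $\Lambda_1>0$ for all $d\ge4$.

Finally, take $k=d-1$ in (A.2). For $d=4$ we get $\Lambda_3\le\frac94-(1+2\log2)<0$. For $d\ge5$ we have $\psi(d/2)-\psi(1/2)\ge8/3$, so $\Lambda_{d-1}<d-1-\frac43(d-2)\le0$. ∎
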